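# Limit laws for extreme events in globally coupled logistic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population of identical chaotic units can remain near synchrony for a long time and then burst apart without any external cause. In this article we determine the statistics of such bursts for $N$ globally coupled logistic maps $f(x)=4x(1-x)$, as the coupling $\epsilon$ approaches the synchronization threshold $1/2$. For every $N$, we prove that the rescaled deviations from the mean field, started near synchrony, converge in law to an explicit Poisson-driven jump process. Below the threshold, the limit gives a mean spread of $(1-2\epsilon)/\pi$, independently of $N$. The limit process spends almost all of its time near two-cluster states, yet for generic initial data no cluster is permanent. For two unequal clusters, their distance has a power-law tail, its maxima obey a Fréchet law, and the waiting times for large bursts are asymptotically exponential. The exponents are given by one explicit equation in the cluster sizes. The variance is infinite when the smaller cluster holds less than about $8.3\%$ of the units. We also identify a precursor of each jump in the burst amplitude.

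## 1. Introduction

Rare, large excursions are hard to study from data, because even a long record contains few of them. Dynamical models supply longer records. They also offer the chance to derive the distribution of extremes from the equations of motion.

Globally coupled maps [1] are a natural setting for this question. Nag Chowdhury et al. [2] simulated $200$ fully chaotic logistic maps slightly below the synchronization threshold. The population separated into clusters of $3$ and $197$ units, whose distance occasionally exceeded its mean peak value by eight standard deviations. They attributed these events to on-off intermittency [3], fitted a generalized extreme value (GEV) law to the amplitudes and a Weibull law to the return times, and forecast the peaks with a neural network. Their findings on extreme events are numerical.

The fully chaotic logistic map is known to be exceptional, because the logarithm of its transverse growth does not diffuse. Kuznetsov and Pikovsky [4] and Pikovsky and Grassberger [5] analysed the loss of synchrony of two symmetrically coupled maps by statistical arguments. We regard the Gaussian law for equal clusters, obtained below, as belonging to that line of work and claim only its proof. Anteneodo et al. [6] and Cencini and Torcini [7] observed anomalous intermittency and a linear onset of the mean synchronization error. Popovych et al. [8] stressed the role of asymmetric clusters, and Pikovsky et al. [9] showed that finite precision can produce spurious clusters.

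Rigorous studies of globally coupled maps, such as [10, 11], mostly concern expanding local maps. Lévy-driven limits of other deterministic systems appear in [12]. To our knowledge, no limit process or extreme value law has been proved for the present transition. We obtain both, adapting the martingale method of Dolgopyat [13] and using the theory of exponential functionals of Lévy processes [14].

Section 2 derives the mechanism of the bursts and proves the limit theorem. Section 3 gives their statistics. Section 4 treats the range of coupling and explains why two clusters appear. Section 5 concerns short-term prediction, and Sec. 6 discusses the scope of the results.

## 2. Mechanism behind the extreme events

We study $N\ge2$ maps

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_n(j)),\qquad f(x)=4x(1-x).\tag{1}$$

The synchronized state loses linear stability at $\epsilon_c=1/2$. We put $\epsilon=(1-\lambda\delta)/2$, where $\delta>0$ is small and $\lambda\in\{-1,0,1\}$. Below the threshold, $\lambda=1$ and $\delta=1-2\epsilon$.

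For $v\in\mathbb R^N$, write $\langle v\rangle=N^{-1}\sum_i v(i)$ and $\|v\|^2=\langle v^2\rangle$. Operations on vectors act componentwise. Let $H=\{v:\langle v\rangle=0\}$.

In the variable $u=2x-1$, Eq. (1) becomes the even map

$$F(u)=1-2\langle u^2\rangle-(1+\lambda\delta)(u^2-\langle u^2\rangle).$$

We may therefore choose the overall sign of $u$ at each step. Set $u_0=2x_0-1$ and $u_{n+1}=-\operatorname{sgn}\langle u_n\rangle\,F(u_n)$, so that $u_n=\pm(2x_n-1)$. Write

$$u_n=\sin\theta_n+y_n\cos\theta_n,\qquad |\theta_n|<\pi/2,\quad y_n\in H.$$

The spread of the population is then

$$s_n=\|x_n-\langle x_n\rangle\|=\tfrac12\|y_n\|\cos\theta_n.\tag{2}$$

For $\theta\ne0$ and $\|y\|<1$, define $\psi\in(-\pi/2,\pi/2)$, with the sign of $\theta$, by $\cos\psi=\sqrt{1-\|y\|^2}\cos\theta$. Then

$$\langle u^2\rangle=\sin^2\psi,\qquad u^2-\langle u^2\rangle=\cos^2\theta\,(2y\tan\theta+y^2-\|y\|^2).$$

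Substitution in $F$ gives the exact equations

$$\theta_{n+1}=2\psi_n-\frac\pi2\pmod\pi,\qquad y_{n+1}=\frac{1+\lambda\delta}{\sqrt{1-\|y_n\|^2}}\,J(\tan\theta_n,y_n),\tag{3}$$

where

$$J(\xi,y)=\frac{y+(y^2-\|y\|^2)/(2\xi)}{\sqrt{1+\|y\|^2/\xi^2}}.$$

For small $y$, the angle nearly follows the doubling map. The vector $y$ changes appreciably only when $|\theta|$ is of order $\|y\|$ or smaller, that is, when the population passes the critical point $x=1/2$.

The function $J$ is homogeneous of degree one in $(\xi,y)$, which suggests the following limit for $Y_n=y_n/\delta$. Let $\Pi$ be a Poisson measure on $[0,\infty)\times\mathbb R$ with intensity $dt\,d\xi/\pi$, and let $\tilde\Pi$ be its compensated version. Consider

$$dX_t=\Big(\lambda-\frac2\pi\|X_t\|\Big)X_t\,dt+\int_{\mathbb R}\big(J(\xi,X_{t-})-X_{t-}\big)\,\tilde\Pi(dt,d\xi).\tag{4}$$

Integrals over $\mathbb R$ with respect to Lebesgue measure are understood as symmetric limits at infinity. Since $\int(J(\xi,y)-y)\,d\xi=-2\|y\|y$, the generator of (4) is

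$$\mathcal L\phi(y)=\lambda\,y\cdot\nabla\phi(y)+\frac1\pi\int_{\mathbb R}\big[\phi(J(\xi,y))-\phi(y)\big]\,d\xi.\tag{5}$$

We write

$$S_t=\|X_t\|,\qquad A_t=\int_0^tS_v\,dv,\qquad G_{ij}(t)=X_t(i)-X_t(j).$$

**Lemma 1.** *For $X_0\in H\setminus\{0\}$, Eq. (4) has a unique solution for all time. Zero gaps $G_{ij}$ remain zero, and the others satisfy*

$$\log|G_{ij}(t)|=\log|G_{ij}(0)|+\lambda t-A_t+M_{ij}(t),\tag{6}$$

*where $M_{ij}$ is a local martingale with predictable quadratic variation at most $C_NA_t$. Almost surely $S_t=O(e^{\lambda t})$. Moreover, $A_t\sim t$ if $\lambda=1$, and $S_t=t^{-1+o(1)}$ if $\lambda=0$.*

*Proof.* Both $\|J-y\|/\|y\|$ and $\|\partial_yJ-\mathrm{Id}\|$ are at most $C_N\min(1,\|y\|/|\xi|)$. The jump coefficient is therefore locally Lipschitz in $L^2(d\xi)$, and there is a unique solution up to a possible explosion.

Put $c_{ij}=(X(i)+X(j))/2$. A Poisson point $\xi$ multiplies $G_{ij}$ by

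$$\operatorname{sgn}(\xi)\,\frac{\xi+c_{ij}}{\sqrt{\xi^2+S^2}},\tag{7}$$

which is almost surely nonzero. Thus $G_{ij}$ equals its initial value times a nonvanishing stochastic exponential. Itô's formula and the integrals

$$\int_{\mathbb R}\log|1+c/\xi|\,d\xi=0,\qquad \int_{\mathbb R}\log(1+S^2/\xi^2)\,d\xi=2\pi S$$

give (6). Here $M_{ij}$ is the $\tilde\Pi$-integral of the logarithm of the modulus of (7). The substitution $\xi=Sz$ and the bound $|c_{ij}|\le\sqrt N S$ control its quadratic variation.

Consequently $M_{ij}$ converges if $A$ stays bounded, and is $o(A)$ otherwise. In both cases $M_{ij}-A$ is bounded above. Since $S^2=\sum_{i,j}G_{ij}^2/(2N^2)$, we obtain $S_t=O(e^{\lambda t})$, which excludes explosion.

Let $\lambda\ge0$. If $A_\infty$ were finite, $e^{-\lambda t}S_t$ would have a positive limit, which contradicts $A_\infty<\infty$. Hence $\log S_t=\lambda t-(1+o(1))A_t$. For every $\eta\in(0,1)$ and all large $t$, this gives

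$$A_t'e^{(1-\eta)A_t}\le e^{\lambda t}\le A_t'e^{(1+\eta)A_t}.$$

Integration yields $A_t\sim\log\int_0^te^{\lambda v}dv$, and the remaining claims follow. ∎

**Theorem 1.** *Fix $N\ge2$ and $X_0\in H\setminus\{0\}$. Start (1) with $y_0=\delta X_0$, and draw $\theta_0$ from any fixed probability density. As $\delta\to0$, the process $t\mapsto Y_{\lfloor t/\delta\rfloor}$ converges in law to $X$ in the Skorokhod $J_1$ topology. Jointly with this convergence,*

$$\delta\sum_{n<T/\delta}h(\theta_n,Y_n)\ \Rightarrow\ \frac1\pi\int_0^T\!\!\int_{-\pi/2}^{\pi/2}h(\theta,X_t)\,d\theta\,dt\tag{8}$$

*for every $T>0$ and every continuous $h$ that is $\pi$-periodic in $\theta$.*

Only the initial condition is random. It lies in $[0,1]^N$ with probability tending to one. By conditioning on $X_0$, the theorem also covers $x_0=\bar x+\delta z$, where $(\bar x,z)$ has a density on $(0,1)\times H$.

*Proof.* We take $\theta_0$ uniform until the last step.

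*Step 1: truncation.* Fix $R>\max(1,\|X_0\|)$. Let $\chi(\xi,Y)=\chi_1(\xi)\chi_2(Y)$, with smooth factors taking values in $[0,1]$:

- $\chi_1$ is even and nondecreasing in $|\xi|$. It vanishes for $|\xi|\le1/(2R)$ and equals $1$ for $|\xi|\ge1/R$.
- $\chi_2$ equals $1$ for $\|Y\|\le R$ and vanishes for $\|Y\|\ge2R$.

In Steps 1–5 we replace (3) by

$$\theta_{n+1}=2\theta_n-\frac\pi2+g_1(\theta_n,y_n),\qquad y_{n+1}=y_n+g_2(\theta_n,y_n),$$

with $\theta_n$ lifted to $\mathbb R$. The function $g=(g_1,g_2)$ is the $\pi$-periodic extension of

$$g=\chi(\theta/\delta,y/\delta)\left(2(\psi-\theta),\ \frac{1+\lambda\delta}{\sqrt{1-\|y\|^2}}J(\tan\theta,y)-y\right).$$

Now $Y_n$ stays in a fixed ball. Constants may depend on $N$ and $R$, but not on $n$ or on the sufficiently small $\delta$.

In this proof $|\theta|$ denotes the distance to $\pi\mathbb Z$. Put $w(\theta)=\delta/(\delta+|\theta|)$ and $w_n=w(\theta_n)$, and note that $w\ge\delta/2$. The identity

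$$\tan(\psi-\theta)=\frac{(1-\varrho)\sin\theta\cos\theta}{\sin^2\theta+\varrho\cos^2\theta},\qquad \varrho=\sqrt{\frac{1-\|y\|^2}{1+\|y\|^2\cot^2\theta}},$$

and the formula for $J$ show that $g$ is smooth, with $g_1(\pi/2,y)=0$. On the support of $\chi$ we have $\varrho\ge1/C$, $y\cot\theta=O(w)$ and $1-\varrho=O(w^2)$. Each derivative in $(\theta,y)$ costs at most a factor $C/\delta$ in these bounds. Hence

$$|g|\le C\delta w,\qquad |\nabla g|\le Cw,\qquad |\nabla^2g|\le C/\delta,\qquad 2+\partial_\theta g_1\ge1/C.\tag{9}$$

To see the last bound, write

$$1+\tfrac12\partial_\theta g_1=(1-\chi)+\chi\,\partial_\theta\psi+\delta^{-1}\chi_1'\chi_2(\psi-\theta).$$

Here $\partial_\theta\psi=\varrho$, and the last term is nonnegative.

*Step 2: expansion.* Call a time $n$ *close* if $w_n>\delta^{1/2}$, and put $K_0=\lfloor\frac14\log_2(1/\delta)\rfloor$. Let $d_k$ be the distance from $\theta_k$ to $\pi/2+\pi\mathbb Z$. We always have $d_{k+1}\le2d_k+C\delta$, and $d_{n+1}\le C\delta^{1/2}$ if $n$ is close. After a close time $n$, therefore,

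$$d_{n+j}\le C\delta^{1/4}\quad\text{and}\quad w_{n+j}\le C\delta\qquad(1\le j\le K_0).\tag{10}$$

In particular, close times are more than $K_0$ apart.

Regard $(\theta_n,y_n)$ as a curve parametrized by $\theta_0$. Its stretching factor $D_n=d\theta_{n+1}/d\theta_n$ and slope $v_n=dy_n/d\theta_n$ obey

$$D_n=2+\partial_\theta g_1+\partial_yg_1\,v_n,\qquad v_{n+1}=\frac{v_n+\partial_\theta g_2+\partial_yg_2\,v_n}{D_n},\qquad v_0=0.$$

We argue by induction, using (9).

- At a close time with $v_n$ sufficiently small, $1/C\le D_n\le C$ and $|v_{n+1}|\le C_1$ for a fixed constant $C_1$.
- At any other time with $|v_n|\le C_1$, we have $D_n=2+O(\delta^{1/2})$ and $|v_{n+1}|\le\frac23|v_n|+O(\delta^{1/2})$.

Since $K_0\to\infty$, the slope is small again by the next close time. The induction thus continues indefinitely and gives

$$|v_n|\le C,\qquad D_k\cdots D_{n-1}\ge C^{-1}(3/2)^{n-k}.\tag{11}$$

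Let $\dot v_n=dv_n/d\theta_n$. Differentiating the recursion gives $|\dot v_{n+1}|\le C|\dot v_n|+C/\delta$ at close times, and $|\dot v_{n+1}|\le\frac13|\dot v_n|+C/\delta$ otherwise. It follows that $|\dot v_n|\le C/\delta$ and

$$|d\log D_n/d\theta_n|\le C/\delta.\tag{12}$$

*Step 3: conditional distributions.* Partition the range of $\theta_0$ at the points where $\theta_n\in\pi/2+\pi\mathbb Z$, and let $\mathcal F_n$ be the resulting $\sigma$-field. This set of angles is forward invariant, so $(\mathcal F_n)$ is a filtration. The increasing function $\theta_n$ maps each atom onto a full period.

Put $K=\lceil5\log_{3/2}(1/\delta)\rceil$. By (11), for $k\le n$, both $\theta_k$ and $y_k$ vary by at most $C(2/3)^{n-k}$ on an atom of $\mathcal F_n$. Thus $Y_k$ varies by $O(\delta^4)$ if $k\le n-K$. By (12), so does $\sum_{k<n-K}\log D_k$.

The window $[\max(0,n-K),n)$ contains a bounded number of close times. Let $B_n$ be the event that it contains at least one. The conditional density of $\theta_n$ given $\mathcal F_n$ is proportional to $(D_0\cdots D_{n-1})^{-1}$, and $|Y_{k+1}-Y_k|\le Cw_k$. We conclude that:

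(i) this density lies between $1/C$ and $C$;

(ii) outside $B_n$, both the density and $Y_n$ are within $O(K\delta^{1/2})$ of quantities that are constant on the atom.

By (i), $\mathbb E[w_n\mid\mathcal F_n]\le CK\delta$. We also claim that, for $k<n$,

$$\mathbb E[w_n\mathbf 1_{\{k\text{ close}\}}]\le CK\delta^{8/7},\qquad \mathbb E[w_kw_n]\le CK\delta^{8/7}.\tag{13}$$

For $n-k\le K_0$, the first bound follows from (10) and (i). For $n-k>K_0$, take the union of the atoms of $\mathcal F_n$ that meet $\{k\text{ close}\}$. It lies in $\{|\theta_k|\le C\delta^{1/7}\}$, because $(2/3)^{K_0}\le C\delta^{1/7}$. Its probability is therefore $O(\delta^{1/7})$, and conditioning on $\mathcal F_n$ gives the first bound. The second follows from $w_k\le\delta^{1/2}+\mathbf 1_{\{k\text{ close}\}}$.

*Step 4: averaging.* Let $Q(\theta,Y)$ be $\pi$-periodic in $\theta$, possibly depending on $\delta$, with

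$$|Q|+|\partial_YQ|+\delta|\partial_\theta Q|=O(w).$$

Let $\bar Q(Y)$ be its average over $\theta$, and put $U_n=Q(\theta_n,Y_n)-\bar Q(Y_n)$.

The function $Q-\bar Q$ and its $Y$-derivative are $O(Kw)$. In the integral defining $\mathbb E[U_n\mid\mathcal F_n]$, replace the density and $Y_n$ by the constants in (ii). The integral becomes zero. By (i) and (ii), the error is $O(K^3\delta^{3/2}+K\,\mathbb E[w_n\mathbf 1_{B_n}\mid\mathcal F_n])$. Hence (13) gives

$$\mathbb E\big|\mathbb E[U_n\mid\mathcal F_n]\big|=O(K^3\delta^{8/7})=o(\delta),\tag{14}$$

uniformly in $n$.

Suppose also that $\int_{-\pi/2}^{\pi/2}\sup_Y|Q|^2d\theta\le\delta\sigma^2$. Then, with $C$ independent of $Q$,

$$\mathbb E\max_{m\le T/\delta}\Big|\sum_{n<m}U_n\Big|\le C\sigma\sqrt T+o(1).\tag{15}$$

To prove this, let $W_i$ and $W_i^*$ be the sums of $U_n$ and of $|U_n|$ over $iK\le n<(i+1)K$. By (i) and (13),

$$\sum_i\mathbb E(W_i^*)^2\le CT\sigma^2+o(1).$$

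Replace $W_i$ by $\mathbb E[W_i\mid\mathcal F_{(i+2)K}]-\mathbb E[W_i\mid\mathcal F_{iK}]$. The total $L^1$ error is $o(1)$, by (14) and because $U_n$ varies by $O(\delta^4)$ on atoms of $\mathcal F_{n+K}$. The new terms with even $i$ are martingale differences, as are those with odd $i$, so Doob's inequality applies. An incomplete block contributes at most $(\sum_i(W_i^*)^2)^{1/2}$. This proves (15).

*Step 5: tightness and identification.* The increment of $Y_n$ is $\Delta(\theta_n,Y_n)$, where $\Delta=g_2/\delta$. The formula for $J$ gives

$$|\Delta(\theta,Y)+\Delta(-\theta,Y)|\le C(\delta+w^2).$$

For $L\ge1$, let $Q$ be $\Delta$ times a smooth even cutoff that vanishes for $|\theta|\le L\delta$ and equals $1$ for $|\theta|\ge2L\delta$. Then $|\bar Q|\le C\delta$, and (15) holds with $\sigma^2=C/L$. The rescaled path is thus a sum of three parts:

- a uniformly Lipschitz part, up to an error $O(\delta)$;
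- a part whose maximum has mean at most $C\sqrt{T/L}+o(1)$;
- a step function that jumps only when $|\theta_n|\le2L\delta$.

By (i), a given time is such a jump time with probability at most $CL\delta$. By (13), the probability of two jump times at most $K$ apart before $T/\delta$ is $o(1)$. For $n-k>K$, the argument used for (13) bounds the probability that both are jump times by $CL^2\delta^2$. The jump times are therefore at least $a/\delta$ from each other and from $0$, except with probability $C(L+L^2T)a+o(1)$. Letting $a\to0$ and then $L\to\infty$ proves tightness.

For smooth $\phi$, now take $Q=\phi(Y+\Delta)-\phi(Y)$. With $\xi=\delta^{-1}\tan\theta$ we have

$$\Delta=\chi(\theta/\delta,Y)(J(\xi,Y)-Y)+\lambda\delta\chi_2(Y)Y+O(\delta w),\qquad d\theta=\frac{\delta\,d\xi}{1+\delta^2\xi^2}.$$

After pairing $\xi$ with $-\xi$, the contribution of the first term to $Q$ is $O((1+\xi^2)^{-1})$. Dominated convergence gives $\bar Q/\delta\to\mathcal L_R\phi$ uniformly. Here $\mathcal L_R$ is (5) with drift $\lambda\chi_2Y$ and jumps $\chi\,(J-Y)$.

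Let $\Phi$ be a bounded Lipschitz function of the rescaled path at finitely many times before $s$. It is within $O(\delta^4)$ of an $\mathcal F_{\lfloor s/\delta\rfloor}$-measurable variable. By (14),

$$\mathbb E\Big[\Phi\sum_{s/\delta\le n<t/\delta}U_n\Big]\to0.$$

The terms $Q(\theta_n,Y_n)$ telescope, so every limit point solves the martingale problem for $\mathcal L_R$. The associated stochastic equation has globally Lipschitz coefficients, so this problem has a unique solution $X^R$ [15, Sec. III.2c]. The truncated process therefore converges to $X^R$.

Applying (15) to $Q=\delta h$, for which $\sigma^2=O(\delta)$, gives the truncated form of (8) for smooth $h$. Uniform approximation extends it to continuous $h$.

*Step 6: removal of the truncation.* The true and truncated orbits agree until $|\theta_n|<\delta/R$ or $\|Y_n\|>R$. Apply (14) to a smooth bump $Q\ge\mathbf 1_{\{|\theta|\le\delta/R\}}$ with $\bar Q\le\delta/R$. The first event occurs before $T/\delta$ with probability at most $T/R+o(1)$.

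Likewise, $X^R$ and $X$, driven by the same $\Pi$, agree until a point with $|\xi|<1/R$ arrives or $\|X\|$ exceeds $R$. Since $X$ does not explode, the probability that $\|X^R\|$ reaches $R$ by time $T+1$ tends to zero as $R\to\infty$. By Step 5, this also controls the event $\|Y_n\|>R$. Letting $\delta\to0$ and then $R\to\infty$ proves the theorem for uniform $\theta_0$.

A Lipschitz density of $\theta_0$ can be included as a factor in $\Phi$, and it changes the probability bounds only by a constant. General densities follow by approximation in $L^1$. ∎

## 3. Statistical laws of the extreme events

Let $\lambda=1$, and let $X_0$ describe two clusters containing fractions $p\le1/2$ and $q=1-p$ of the units. The two values of $X_t$ are $\pm S_t(\sqrt{q/p},-\sqrt{p/q})$. The distance between the clusters in (1) is

$$E_n=\frac{\delta}{2\sqrt{pq}}\,\|Y_n\|\cos\theta_n.\tag{16}$$

Define $\beta\in[0,\pi/2)$ by $\sin\beta=1-2p$, and put $b=\tan\beta=(q-p)/(2\sqrt{pq})$. Let $p_*\approx0.0832$ be the value of $p$ at which $b\operatorname{arsinh}b=\sqrt{1+b^2}$.

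**Theorem 2.** *Almost surely, the empirical distribution of $(S_t)_{t\le T}$ converges weakly to a law $\mu_p$ that does not depend on $S_0$.*

*(a) The mean of $\mu_p$ is $1$. Its second moment is infinite for $p\le p_*$, and otherwise equals*

$$\frac{\pi/2}{\sqrt{1+b^2}-b\operatorname{arsinh}b}.$$

*(b) The law $\mu_{1/2}$ has density $(2/\pi)e^{-x^2/\pi}$ on $(0,\infty)$.*

*(c) For $p<1/2$, the equation*

$$\kappa\tan\beta\int_0^\beta\Big(\frac{\cos\beta}{\cos\omega}\Big)^{\kappa}d\omega=1\tag{17}$$

*has a unique positive root $\kappa=\kappa(p)$, which increases with $p$. There are constants $c_1,c_2>0$, depending only on $p$, such that*

$$\mu_p(x,\infty)\sim c_1x^{-1-\kappa}\qquad(x\to\infty),\tag{18}$$

$$\mathbb P\Big(\sup_{t\le T}S_t\le(c_2T)^{1/\kappa}x\Big)\to\exp(-x^{-\kappa})\qquad(T\to\infty,\ x>0).\tag{19}$$

*If $\tau_x$ is the first time at which $S_t>x$, then $c_2x^{-\kappa}\tau_x$ converges in law to a standard exponential variable as $x\to\infty$.*

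We use two known facts.

**Time change.** Let $M$ be a purely discontinuous local martingale starting at $0$, with jump compensator $dC_t\,\nu(dx)$. Suppose that $C$ is adapted, continuous and strictly increasing, with $C_0=0$, and that $\int x^2\nu(dx)<\infty$. Then, on a possibly enlarged space, $M_t=Z(C_t)$ for a centred pure-jump Lévy process $Z$ with Lévy measure $\nu$. Indeed, the time-changed process, continued independently after $C_\infty$, has the deterministic characteristics of $Z$ [15, Sec. II.4].

**Random recursions** [16, 17, 18]. Let $(\mathsf A_j,\mathsf B_j)$ be independent, identically distributed positive pairs with all positive moments finite. Suppose that $\log\mathsf A_j$ is non-lattice and $\mathbb E\mathsf A_j^\kappa=1$ for some $\kappa>0$. The stationary solution of $V_{j+1}=\mathsf A_jV_j+\mathsf B_j$ then satisfies

$$\mathbb P(V_0>x)\sim cx^{-\kappa},\qquad \mathbb P\Big(\max_{j\le n}V_j\le n^{1/\kappa}x\Big)\to e^{-c'x^{-\kappa}},$$

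with $c,c'\in(0,\infty)$.

*Proof of Theorem 2.* For $i,j$ in different clusters, $c_{ij}=\pm bS$. With $\xi=\pm Sz$, the modulus of (7) becomes $\rho(z)=|z+b|/\sqrt{1+z^2}$. Equation (6) and the time change give the Lamperti-type representation

$$S_t=S_0\exp(t+\ell_{A_t}).$$

Here $\ell$ is a Lévy process with $\mathbb E\ell_1=-1$ and jumps $\log\rho(z)$ at rate $dz/\pi$. For $k>-1$ we have $\mathbb Ee^{k\ell_r}=e^{r\Psi(k)}$, where

$$\Psi(k)=\frac1\pi\int_{\mathbb R}(\rho(z)^k-1)\,dz.$$

*The exponent.* Put $\gamma_k=\pi^{-1}\int_0^\pi|\cos\omega|^kd\omega$, so that $k\gamma_k=(k-1)\gamma_{k-2}$ for $k>1$. The substitution $z=\cot\omega$ gives $\rho=\sqrt{1+b^2}\,|\cos(\omega-\beta)|$. For $k>2$ it follows that

$$\partial_b^2\Psi=\frac{k(k-1)}{\pi}\int_{\mathbb R}\frac{\rho^{k-2}}{1+z^2}\,dz=k^2\gamma_k(1+b^2)^{k/2-1}.$$

The function $\Psi$ is even in $b$, and integration by parts gives $\Psi=-k\gamma_k$ at $b=0$. Integrating twice in $b$, we obtain

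$$\Psi(k)=k\gamma_k\Big[kb\int_0^b(1+v^2)^{k/2-1}dv-(1+b^2)^{k/2}\Big].\tag{20}$$

Both sides are analytic in $k$, so (20) holds for all $k>-1$.

The function $\Psi$ is strictly convex, with $\Psi(0)=0$ and $\Psi'(0)=-1$. If $b>0$, then $\ell$ has positive jumps and $\Psi(k)\to\infty$. Hence $\Psi$ has exactly one positive root, and $v=\tan\omega$ turns $\Psi(\kappa)=0$ into (17). Since $\partial_b\Psi>0$ for $b,k>0$, the root increases with $p$.

*The stationary law.* Let $t(r)$ be the inverse of $A$, and put $V_r=S_{t(r)}$. Since $t'(r)=1/V_r$, the derivative of $S_0e^{t(r)}$ is $e^{-\ell_r}$. Thus

$$V_r=e^{\ell_r}\Big(S_0+\int_0^re^{-\ell_v}dv\Big).\tag{21}$$

Extend $\ell$ to negative times. The process $V_r^*=\int_{-\infty}^re^{\ell_r-\ell_v}dv$ is stationary and ergodic, with the marginal law of $I=\int_0^\infty e^{\ell_v}dv$. Moreover, $V_r-V_r^*=e^{\ell_r}(S_0-V_0^*)\to0$.

Divide the identity $\int_0^rdv/V_v^*=\log(V_r^*/V_0^*)-\ell_r$ by $r$ and let $r\to\infty$. This shows that $\mathbb E[1/I]=1$. For continuous $h$ with compact support in $(0,\infty)$, the ergodic theorem and $A_T\sim T$ give

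$$\frac1T\int_0^Th(S_t)\,dt=\frac1T\int_0^{A_T}\frac{h(V_r)}{V_r}\,dr\to\mathbb E\,\frac{h(I)}{I}.$$

The limit is therefore the probability measure $\mu_p(dx)=x^{-1}\mathbb P(I\in dx)$, which has mean $1$. Its second moment is $\mathbb EI=\int_0^\infty e^{r\Psi(1)}dr$, and (20) gives (a).

If $b=0$, Fubini's theorem gives $\mathbb EI^k=k!/\prod_{j=1}^k(-\Psi(j))=\prod_{j=1}^k\gamma_j^{-1}$ for positive integers $k$. The $k$-th moment of $\mu_{1/2}$ is thus $\pi^{(k-1)/2}\Gamma((k+1)/2)$. These moments determine the law in (b).

*The extremes.* Let $b>0$. For every mesh $a>0$, the sequence $V_{ja}$ solves a random recursion with

$$(\mathsf A,\mathsf B)\overset{d}{=}\Big(e^{\ell_a},\int_0^ae^{\ell_a-\ell_v}dv\Big).$$

All positive moments are finite because $\Psi$ is finite on $[0,\infty)$. The variable $\ell_a$ is non-lattice because its Lévy measure has a density. The quoted tail estimate applies to $I$ and gives (18).

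Since $V-V^*\to0$, the maximum of $V$ on the mesh up to time $r$, divided by $r^{1/\kappa}$, has a limit law $\exp(-c(a)x^{-\kappa})$. Put $P_r(x)=\mathbb P(\sup_{v\le r}V_v\le r^{1/\kappa}x)$. Then

$$\limsup_{r\to\infty} P_r(x)\le e^{-c(a)x^{-\kappa}}.$$

Conversely, (21) gives $V_{\tau+v}\ge e^{\ell_{\tau+v}-\ell_\tau}V_\tau$. Take $\tau$ to be the first passage above $e^\eta r^{1/\kappa}x$, and consider the next mesh point. The strong Markov property yields

$$\liminf_{r\to\infty} P_r(e^\eta x)\ge e^{-c(a)x^{-\kappa}}-\mathbb P\Big(\inf_{v\le a}\ell_v\le-\eta\Big).$$

Along $a=2^{-m}$, the constants $c(a)$ increase to a limit $c_2$. This limit is finite, because the lower bound is positive for small $a$ and large $x$. Letting $a\to0$ and then $\eta\to0$ gives $P_r(x)\to e^{-c_2x^{-\kappa}}$.

Since $A_T\sim T$, Eq. (19) follows. Taking $T=tx^\kappa/c_2$ and threshold $x$ gives the law of $\tau_x$. ∎

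The left side of (17), with $k$ in place of $\kappa$, lies between $k\beta b\cos^k\beta$ and $k\beta b$. These bounds and (20) give Table 1.

| Fraction $p$ in the smaller cluster | Exponent $\kappa$ |
|---|---|
| $(2-\sqrt2)/4\approx0.146$ | $2$ |
| $p_*\approx0.083$ | $1$ |
| $3/200$, as observed in [2] | between $0.18$ and $0.30$ |
| $p\to0$ | $\sim4\sqrt p/\pi$ |

*Table 1. Dependence of the extreme value exponent on the cluster sizes.*

We now return to the maps (1). By the *double limit* we mean that the first $T/\delta$ iterations are observed, and limits in law are taken as $\delta\to0$ and then $T\to\infty$.

Theorem 1 implies that $\max_{n\le T/\delta}\|Y_n\|\cos\theta_n$ converges in law to $\sup_{t\le T}S_t$. The upper bound follows from convergence of the paths. The lower bound holds because the limit measure in (8) charges every neighbourhood of each point $(0,X_t)$ with $t<T$. For $p<1/2$, Eqs. (16) and (19) therefore show that

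$$\frac{2\sqrt{pq}}{\delta\,(c_2T)^{1/\kappa}}\,\max_{n\le T/\delta}E_n$$

has the Fréchet law $\exp(-x^{-\kappa})$ in the double limit. Its GEV shape parameter is $1/\kappa$.

Reference [2] records the local maxima of $E_n$. While $Y_n$ stays bounded, $E_{n+1}/E_n=2|\sin\theta_n|+O(\delta)$. By (3), $|\theta_n|<\pi/6$ forces $\pi/6<|\theta_{n-1}|<\pi/3$, up to errors $O(\delta)$. Apart from a vanishing fraction of times, the peaks are thus exactly the times with $|\theta_n|<\pi/6$. By (8), the empirical law of the peaks of $E_n/\delta$ tends in the double limit to that of

$$\frac{S\cos U}{2\sqrt{pq}},\tag{22}$$

where $S\sim\mu_p$ and $U$ is independent and uniform on $(-\pi/6,\pi/6)$.

Pooled peaks therefore have tail shape $1/(1+\kappa)$, which differs from the shape $1/\kappa$ of the maxima. For high thresholds, the waiting time has Weibull shape $1$. The fits in [2] use a fixed $\delta$ and a fixed threshold, so they need not equal these limits.

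Equation (22) also shows how strongly the eight-standard-deviation criterion depends on the cluster sizes. For $p=1/2$, the variable $S\cos U$ has mean $3/\pi$ and variance $\pi/4+3\sqrt3/8-9/\pi^2$. The threshold exceeds $6.74$, and its exceedance probability is less than $e^{-6.74^2/\pi}/6.74<10^{-7}$. For $p=3/200$, by contrast, the limit law has infinite variance.

## 4. Range of coupling strength and the emergence of two clusters

Lemma 1 separates three regimes, for every $N$ and every $X_0\neq0$. Above the threshold, $S_t$ decays exponentially. At the threshold, $S_t=t^{-1+o(1)}$. Below the threshold, (2), (8) and $A_T\sim T$ give

$$\frac{\text{time average of }s_n}{1-2\epsilon}\ \longrightarrow\ \frac1\pi\tag{23}$$

in the double limit. This identifies, for global coupling, the constant in the linear onset observed numerically in [6, 7].

Section 3 assumed two clusters. We now show that they form spontaneously. Define

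$$\Lambda(y)=\max_{i,j,l}\min\{|y(i)-y(j)|,\ |y(i)-y(l)|,\ |y(j)-y(l)|\}.$$

Every coordinate of $y$ is within $\Lambda(y)$ of the largest or the smallest one. In particular, $\Lambda(y)=0$ exactly when $y$ takes at most two values.

Call a proper subset of at least two units *separated* at time $t$ if, in the configuration $X_t$, its diameter is less than its distance from the remaining units.

**Theorem 3.** *Let $\lambda=1$ and $X_0\in H\setminus\{0\}$.*

*(a) Almost surely, $\int_0^T\Lambda(X_t)\,dt=o(T^{1/2+\eta})$ for every $\eta>0$, whereas $\int_0^TS_t\,dt\sim T$.*

*(b) If $N\ge3$ and the coordinates of $X_0$ are distinct, then almost surely no subset is separated at all sufficiently large times.*

*(c) As $T\to\infty$, the laws $T^{-1}\int_0^T\mathbb P(S_t\in\cdot)\,dt$ are tight on $(0,\infty)$. Every limit point is a convex combination of the laws $\mu_{j/N}$, $1\le j\le N/2$.*

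*Proof.* Take three units with distinct initial values and put $D=\log|G_{ij}/G_{il}|$. The drifts in (6) cancel, so $D$ is a local martingale. By (7), its jumps are $\log|(\xi+c_{ij})/(\xi+c_{il})|$.

Since $c_{ij}-c_{il}=G_{jl}/2$, the substitution $\xi+c_{il}=zG_{jl}/2$ and the time change give

$$D_t=D_0+Z(C_t),\qquad C_t=\frac12\int_0^t|G_{jl}(v)|\,dv.\tag{24}$$

Here $Z$ is the centred Lévy process with jumps $\log|1+1/z|$ at rate $dz/\pi$. It has finite, nonzero variance.

(a) The concentration inequality for sums of independent variables [19] gives $\sup_x\mathbb P(|Z(r)-x|\le\log2)\le Cr^{-1/2}$. Hence the occupation time

$$\mathcal T(r)=\int_0^r\mathbf 1_{\{|D_0+Z(v)|\le\log2\}}\,dv$$

has mean $O(\sqrt r)$. Markov's inequality and the Borel–Cantelli lemma along $r=2^m$ show that $\mathcal T(r)=o(r^{1/2+\eta})$ almost surely.

When $|G_{jl}|$ is the smallest of the three gaps, the triangle inequality gives $|D|\le\log2$. The integral of $|G_{jl}|$ over such times up to $T$ is therefore at most $2\mathcal T(C_T)$. Also $C_T\le\sqrt N A_T=O(T)$. Triples with a zero gap contribute nothing, so summing over ordered triples proves (a).

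(b) Suppose that a subset containing $j\ne l$ is separated at all large times. At those times, $\max_i|G_{ij}|$ is attained outside the subset and is at least $S$. Since $A_\infty=\infty$, some outside unit $i$ has $\int_0^\infty|G_{ij}|\,dt=\infty$.

Apply (24) to $\log|G_{li}/G_{lj}|$. Its clock diverges, and a nonzero centred Lévy process oscillates between $-\infty$ and $+\infty$. Hence $l$ is closer to $i$ than to $j$ at arbitrarily late times. This contradicts separation.

(c) Tightness at infinity follows from $A_T\sim T$. For tightness at zero, take $\phi(y)=\|y\|^{-1/3}$. If $\|y\|=1$, applying (7) to the widest gap gives

$$\|J(z,y)\|\ge C_N^{-1}\frac{|z+c_{ij}|}{\sqrt{1+z^2}}.$$

The singularity of $\phi(J(z,y))$ is thus square integrable, uniformly in $y$. For large $|z|$, the paired integrand in (5) is $O(z^{-2})$. Homogeneity now gives

$$\mathcal L\phi(y)\le-\tfrac13\|y\|^{-1/3}+C\|y\|^{2/3}.$$

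Let $\tau=\min(T,\inf\{t:A_t\ge2T\})$. Itô's formula, localization and Hölder's inequality yield

$$\mathbb E\int_0^\tau S_t^{-1/3}dt\le3\phi(X_0)+CT.$$

Since $\mathbb P(\tau=T)\to1$, the time-averaged laws of $X$ are tight on $H\setminus\{0\}$.

The local Lipschitz property and the absence of explosion make $X_t$ continuous in probability as a function of $X_0$. By the Krylov–Bogolyubov argument, every limit point is invariant. By (a), it is carried by $\{\Lambda=0\}\setminus\{0\}$. This set is a finite union of invariant punctured lines, one for each division into two clusters. On each line, Theorem 2 identifies the stationary law of $S$ as the corresponding $\mu_{j/N}$. ∎

Each $\mu_{j/N}$ has unbounded support. Thus, from any nonzero initial configuration, the limit process exceeds every level for a positive expected fraction of the time. For odd $N$, every limiting amplitude law has a power-law tail.

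Part (b) contrasts with the fixed cluster membership reported in [2]. The logarithm of a gap ratio makes unbounded excursions, so rounding could merge units permanently, as in [9]. Effects of higher order in $\delta$ could also do so. Our theorem does not decide between these explanations.

## 5. Short-term predictability of the extreme events

The vector $y_n$ can be computed from the present state, and it registers a jump well before the spread does.

**Proposition 1.** *Fix $R\ge1$, and suppose that $\|y_n\|\le R\delta$ and $\delta/R\le|\theta_n|\le R\delta$. Let $m>n$ be the next time with $|\theta_m|\le\pi/4$. As $\delta\to0$, we have $s_{n+1}=O(\delta^2)$ and $m-n=\log_2(1/\delta)+O(1)$. Moreover,*

$$\frac{1-o(1)}{2\sqrt2}\,\|y_{n+1}\|\le s_m\le\frac{1+o(1)}2\,\|y_{n+1}\|.$$

*Proof.* Put $d_k=\pi/2-|\theta_k|$. By (3), $\|y_{n+1}\|=O(\delta)$, and $d_{n+1}=2|\psi_n|$ lies between two positive multiples of $\delta$. As long as $d_k<\pi/4$ and $\|y_k\|=O(\delta)$, the same equations give

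$$d_{k+1}=2d_k(1+O(\delta^2)),\qquad \|y_{k+1}\|=\|y_k\|(1+O(\delta)).$$

By induction, $d_k$ reaches $\pi/4$ after $\log_2(1/\delta)+O(1)$ steps. During this time $\|y_k\|$ changes by a factor $1+O(\delta\log(1/\delta))$. Equation (2) gives the statements about the spread. ∎

A jump is therefore followed by an interval of unusually tight synchrony. Throughout that interval, $\|y_k\|$ already gives the size of the spread that will emerge, within a factor $\sqrt2+o(1)$.

## 6. Discussion and Conclusion

We have derived the burst dynamics of globally coupled logistic maps near the synchronization threshold from the deterministic equations. The normalized deviations grow slowly and jump when the population passes the critical point. For equal clusters, each jump reduces their distance and the amplitude is half-Gaussian. For unequal clusters, a jump can amplify it by as much as $1/(2\sqrt{pq})$, and repeated amplification produces a power law.

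The two-cluster structure and the extreme value statistics observed in [2] thus become theorems in the scaling limit. Equation (17) determines the exponents from the cluster sizes alone, while the mean spread (23) is the same for all population sizes and configurations.

The results have definite limits. They concern $f(x)=4x(1-x)$ and initial states at distance of order $\delta$ from synchrony, so they do not describe the transient from an arbitrary point of the cube. They take $\delta\to0$ before $T\to\infty$, and do not determine the attractors at a fixed coupling. The weights of the different cluster sizes in Theorem 3(c) also remain to be found.
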